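\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\trivlist
  \item[\hskip\labelsep{\itshape Proof.}]\upshape}{\nobreak\noindent
  $\square$\endtrivlist}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\newcommand\dv{\mathop{\underline{\dim}}}
\newcommand\bk{\mathbf k}

\begin{document}
\title{Normal cones without clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be the cokernel of a general presentation over a finite-dimensional
algebra, and let $N(M)$ be the convex hull of the dimension vectors of its
submodules. For path algebras, Fei proved that the normal cone of each vertex
of $N(M)$ contains a cluster. He asked whether this extends to other algebras,
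in particular to Jacobian algebras. We show that it does not. It fails for the
module attached to a cluster monomial in every infinite mutation class of
connected quivers that admit a reddening sequence.
\end{abstract}

\section{Statement of the result}
Let $Q$ be a finite quiver with neither loops nor $2$-cycles, let $Q_0$ be its
set of vertices, and let $q_{ij}$ be the number of arrows $i\to j$. Let $W$ be
a nondegenerate potential on $Q$ over $\mathbb C$, whose Jacobian algebra $A$
is finite-dimensional. These two properties are preserved by mutation
\cite{DWZ1}. We view $A$-modules as representations of $Q$, and write $P_i$
for the projective cover of the simple module at~$i$.

A presentation is a map $d:\bigoplus P_i^{a_i}\to\bigoplus P_i^{b_i}$, and its
weight is the vector $(b_i-a_i)\in\mathbb Z^{Q_0}$ \cite{DF}. It is rigid if
$\Hom(d,d[1])=0$ in the homotopy category. A rigid presentation has a dense
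orbit, so it is general, and the cokernels of rigid presentations are the
$\tau$-rigid modules \cite{AIR,DF}. The weight of a rigid presentation is said
to be \emph{real}. A \emph{cluster} is the set of weights of the
indecomposable summands of a maximal rigid presentation; it is a basis of
$\mathbb Z^{Q_0}$.

The Newton polytope $N(M)\subseteq\mathbb R^{Q_0}$ of a module $M$ is the
convex hull of the dimension vectors of its submodules (it is the
Harder--Narasimhan polytope of \cite{BKT}). The normal cone of a vertex
$\gamma$ of $N(M)$ is the closed cone
$$C_\gamma(M)=\{\theta\in\mathbb R^{Q_0}\mid
\theta\cdot\gamma\geq\theta\cdot x\ \text{ for all }x\in N(M)\}.$$
Finally, a reddening sequence for $Q$ is a sequence of mutations after which
all the $c$-vectors are negative.

\begin{theorem}
\label{th:Main}
Assume that $Q$ is connected, admits a reddening sequence, and has an infinite
mutation class. Then there exist a quiver with potential $(Q',W')$
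mutation-equivalent to $(Q,W)$, a $\tau$-rigid module $M$ over its Jacobian
algebra, attached to a cluster monomial, and a vertex $\gamma$ of $N(M)$, such
that $C_\gamma(M)$ contains no cluster. Moreover, no real weight lies in the
interior of $C_\gamma(M)$. If $Q$ has three vertices, then $0$ is the only real
weight in $C_\gamma(M)$.
\end{theorem}

For a general representation of an acyclic quiver, Fei proved on the contrary
that every cone $C_\gamma(M)$ contains a cluster (\cite{Fei1}, \S6). He asked
there whether this persists for cokernels of general presentations, with
Jacobian algebras as the main case of interest. Theorem~\ref{th:Main} answers
this question in the negative. It also determines the acyclic quivers for
which Fei's theorem survives mutation.

\begin{corollary}
\label{co:Acyclic}
Let $Q$ be a connected acyclic quiver. The following are equivalent.
\begin{enumerate}
\item[(i)] Over the Jacobian algebra of every quiver with potential
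mutation-equivalent to $(Q,0)$, every normal cone $C_\gamma(M)$ of the cokernel
$M$ of a general presentation contains a cluster.
\item[(ii)] $Q$ is Dynkin or Euclidean, or has two vertices.
\end{enumerate}
\end{corollary}

Counterexamples can be quite small. Take the quiver with four vertices defined
by
$$q_{12}=3,\qquad q_{41}=2,\qquad q_{23}=q_{31}=q_{24}=1,$$
which becomes acyclic after mutation at $3$ and $4$. Mutate successively at
$3,4,1,2,3,4$. With $a=1+y_3$ and $b=1+y_4$, the last two $F$-polynomials
obtained are
\begin{equation}
\label{eq:Example}
F=b+y_2y_4+y_1y_2y_4b^2,\qquad
G=a+y_2y_3+2y_1y_2y_3ab+y_1^2y_2y_3a^2b^3.
\end{equation}
Their product is the $F$-polynomial of a $\tau$-rigid module of dimension
$14$. The point $(2,1,1,4)$ is a vertex of its Newton polytope, and the normal
cone at this vertex contains no nonzero real weight. We check this at the end
of \S2, where we also construct examples in which $M$ is attached to a single
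cluster variable. We do not know whether a single cluster variable suffices in
every mutation class covered by Theorem~\ref{th:Main}, nor whether the
hypothesis on reddening sequences can be dropped.

When $Q$ has three vertices, Theorem~\ref{th:Main} shows that none of the facets
of $N(M)$ through $\gamma$ has a real normal vector. For rigid representations
of acyclic quivers, all facet normals are real \cite{Fei2}. An example of a
non-real normal over a Jacobian algebra appears in \cite{Fei3}, for a module
that is not $\tau$-rigid.

It is well known that in wild type the real weights avoid an open cone (see for
instance \cite{Yu}). The point here is that an entire normal cone can lie in
such a region. This matters for the computation of generic Newton polytopes,
which was the reason for Fei's question. His method finds the vertices by
testing a module against clusters, and Theorem~\ref{th:Main} shows that it can
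miss vertices even for cluster monomials.

\section{Proof}
The construction takes place on three vertices of the quiver, and
Theorem~\ref{th:Main} will be deduced from Theorem~\ref{th:Explicit} below.
The idea is to mutate along a multiple arrow $1\to2$ in two ways, directly and
after a mutation at a third vertex. Each way contributes two walls, and these
four walls enclose a region free of real weights.

Write $[x]_+=\max(x,0)$. For $k\in Q_0$, define
$\phi_k:\mathbb R^{Q_0}\to\mathbb R^{Q_0}$ by
\begin{equation}
\label{eq:Trop}
\phi_k(\theta)_k=-\theta_k,\qquad
\phi_k(\theta)_j=\theta_j+q_{kj}[\theta_k]_+-q_{jk}[-\theta_k]_+
\quad(j\neq k).
\end{equation}
This is the tropical form of the mutation of $y$-variables, one of the mutation
maps of \cite{Re}. It is a homeomorphism, whose inverse is the map $\phi_k$ of
the mutated quiver. For a sequence $\bk$ of vertices, let $\phi_\bk$ be the
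composite of these maps along the successive mutations of~$Q$.

We use the following known results, the exchange matrix of $Q$ being
$(q_{ji}-q_{ij})$ as in \cite{DWZ2}.
\begin{enumerate}
\item[(a)] Let $F_i$, for $i\in Q_0$, be the $F$-polynomials of the seed reached
by $\bk$. There are $A$-modules $M_i$ such that $F_i$ is the generating function
of the Euler characteristics of the submodule Grassmannians of $M_i$, and
$M_\bk=\bigoplus_iM_i$ is $\tau$-rigid (\cite{DWZ2}, Theorems~5.1 and~7.1 and
\S10). This is the module attached to the product of the cluster variables of
that seed, and its $F$-polynomial is $\prod_iF_i$.
\item[(b)] The Newton polytope of the $F$-polynomial of a module $M$ is $N(M)$,
and the coefficients at the vertices are equal to $1$ (\cite{Fei2}, \S4).
\item[(c)] The $y$-variables of the seed reached by $\bk$ are
$Y_j=y^{c_j}\prod_iF_i^{b_{ij}}$, where the $c_j$ are the $c$-vectors and
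$(b_{ij})$ is the exchange matrix of that seed (\cite{FZ}, Proposition~3.13).
\item[(d)] The map $\phi_k$ sends the real weights of $(Q,W)$ bijectively to
those of its mutation at $k$. Indeed, real weights are the indices of the rigid
objects of the cluster category (\cite{Am}; \cite{AIR}, \S4), mutation of
$(Q,W)$ corresponds to mutation of the cluster-tilting object \cite{KY}, and
indices of rigid objects transform according to \eqref{eq:Trop}
(\cite{DK}, \S3).
\end{enumerate}

\begin{lemma}
\label{le:Linear}
The map $\phi_\bk$ is linear on the normal cone of each vertex of $N(M_\bk)$.
\end{lemma}
\begin{proof}
Let $C$ be such a cone. By (a) and (b), $N(M_\bk)$ is the Minkowski sum of the
$N(M_i)$. So there are vertices $\gamma_i$ of $N(M_i)$ such that every $\theta$
in the interior of $C$ attains its maximum on $N(M_i)$ at $\gamma_i$ only.
Substitute $y_j=e^{t\theta_j}$ and let $t\to+\infty$. By (b), $t^{-1}\log F_i$
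tends to $\theta\cdot\gamma_i$.

A mutation at $k$ replaces $y_k$ by $y_k^{-1}$, and $y_j$ by
$y_j(1+y_k)^{q_{kj}}(1+y_k^{-1})^{-q_{jk}}$ for $j\neq k$. By induction on the
length of $\bk$, it follows that $t^{-1}\log Y_j$ tends to
$\phi_\bk(\theta)_j$. Now (c) gives
$$\phi_\bk(\theta)_j=\theta\cdot\Bigl(c_j+\sum_ib_{ij}\gamma_i\Bigr).$$
By continuity, this holds on all of $C$.
\end{proof}

\begin{lemma}
\label{le:Real}
Let $\Delta$ be a nonempty acyclic full subquiver of $Q$, and let $\theta$ be a
positive multiple of a real weight. Define $\beta\in\mathbb R^{\Delta_0}$ by
$$\theta_j=\beta_j-\sum_{i\in\Delta_0}q_{ij}\beta_i\qquad(j\in\Delta_0).$$
If all the $\beta_j$ are positive, then
$\sum_{j\in\Delta_0}\theta_j\beta_j>0$.
\end{lemma}
\begin{proof}
We may assume that $\theta$ is the weight of a rigid presentation
$d:P_-\to P_+$. Rigidity means that
$$\Hom(P_-,P_+)=d\circ\End(P_-)+\End(P_+)\circ d.$$
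No cycle of $W$ lies in $\Delta$, so the quotient of $A$ by the idempotents of
the vertices outside $\Delta$ is the path algebra $\mathbb C\Delta$. Maps
between projective modules lift along this quotient. Hence $d$ induces a rigid
presentation over $\mathbb C\Delta$, whose weight is the restriction of
$\theta$.

Since $\mathbb C\Delta$ is hereditary, this presentation is the direct sum of a
projective resolution of a module $X$ and of a map $P\to0$. Rigidity gives
$\Ext^1(X,X)=0$ and $\Hom(P,X)=0$, and comparison of weights gives
$\beta=\dv X-\dv P$. If the indecomposable projective at a vertex $i$ were a
summand of $P$, then $X$ would vanish at $i$, and $\beta_i$ would be negative.
So $P=0$ and $\beta=\dv X\neq0$. The sum $\sum_j\theta_j\beta_j$ is the value of
the Euler form at $(\beta,\beta)$, which is $\dim\End(X)>0$.
\end{proof}

For an integer $m\geq2$, let $a_0=0$, $a_1=1$, $a_{j+1}=ma_j-a_{j-1}$, and put
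$\sigma_j(m)=a_{j+1}/a_j$ for $j\geq1$. Thus $\sigma_1(m)=m$ and
$\sigma_{j+1}(m)=m-1/\sigma_j(m)$. This sequence decreases strictly to the
largest root $\lambda(m)\geq1$ of $x^2-mx+1$.

When we compute $\phi_\bk(\theta)$ step by step, we call a step
\emph{singular} if the coordinate of the current vector at the vertex being
mutated is zero. At a nonsingular step, the map \eqref{eq:Trop} is locally a
linear isomorphism. At a singular step it is not locally linear, provided the
vertex is not isolated.

\begin{lemma}
\label{le:Kronecker}
Suppose that $q_{12}=m\geq2$. Let $\bk=(1,2,1,\ldots)$ be the alternating
sequence of length $\ell\geq3$. Let $\theta$ satisfy $\theta_1>0$, and suppose
that $s=-\theta_2/\theta_1$ lies in the interval
$[\sigma_{\ell-1}(m),\sigma_{\ell-2}(m)]$. Then the computation of
$\phi_\bk(\theta)$ has exactly one singular step if $s$ is an endpoint of this
interval, and none otherwise.
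\end{lemma}
\begin{proof}
We may assume that $\theta_1=1$. At each step, the vertices $1$ and $2$ are
joined by $m$ parallel arrows, and we mutate at their source. By
\eqref{eq:Trop}, the pair $(p,p')$ of coordinates at the source and at the
target is replaced by $(p'+m[p]_+,-p)$. Put $x_{-1}=s$ and
$x_j=a_{j+1}-a_js$ for $j\geq0$, so that $x_{j+1}=mx_j-x_{j-1}$. After $j$
steps the pair is $(x_j,-x_{j-1})$, provided that $x_0,\ldots,x_{j-1}$ are
nonnegative.

We have $x_0=1$ and $x_j=a_j(\sigma_j(m)-s)$ for $j\geq1$. Since
$s\leq\sigma_{\ell-2}(m)$, the numbers $x_0,\ldots,x_{\ell-3}$ are positive and
$x_{\ell-2}\geq0$. The $\ell$ mutations are therefore performed at coordinates
equal to $x_0,\ldots,x_{\ell-1}$. Only the last two of these can vanish, and
they do so at $s=\sigma_{\ell-2}(m)$ and at $s=\sigma_{\ell-1}(m)$
respectively.
\end{proof}

Let $\Delta(u,v,w)$ be the quiver on $\{1,2,3\}$ with $u$ arrows $1\to3$, $v$
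arrows $3\to2$ and $w$ arrows $1\to2$.

\begin{theorem}
\label{th:Explicit}
Suppose that $Q$ contains $\Delta(u,v,w)$ as a full subquiver, with $u\geq1$,
$v\geq0$ and $w\geq2$. Let $(Q',W')$ be obtained from $(Q,W)$ by mutating at
$3,1,2,1$ in this order. Let $\bk$ be the sequence $(1,2,1,3)$ followed by the
alternating sequence $(1,2,1,\ldots)$ of length $\ell$, and form the module
$M_\bk$ over the Jacobian algebra of $(Q',W')$. If $\ell$ is large enough, then
$N(M_\bk)$ has a vertex whose normal cone $C$ has the following property: every
real weight in $C$ lies on the boundary of $C$ and vanishes at the vertices
$1$, $2$ and $3$.
\end{theorem}
\begin{proof}
Put $m=w+uv$, $\sigma_j=\sigma_j(w)$ and $\rho_j=\sigma_j(m)$, and take
$\ell\geq5$. Let $R\subseteq\mathbb R^{Q_0}$ be the open convex cone defined by
\begin{equation}
\label{eq:Cell}
\sigma_{\ell-1}\theta_1<-\theta_2<\sigma_{\ell-2}\theta_1,\qquad
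\rho_2(\theta_1+u\theta_3)<-\theta_2<\rho_1(\theta_1+u\theta_3).
\end{equation}
Consider a point $\theta$ of its closure $\overline R$. Either
$\theta_1=\theta_2=\theta_3=0$, or $\theta_1>0$ and
\begin{equation}
\label{eq:Param}
(\theta_1,\theta_2,\theta_3)=\theta_1\,(1,-s,-r),\qquad ur=1-s/s',
\end{equation}
with $s\in[\sigma_{\ell-1},\sigma_{\ell-2}]$ and $s'\in[\rho_2,\rho_1]$. Every
such pair $(s,s')$ occurs. So $R$ is nonempty, and its four facets correspond to
the four endpoints of these intervals. From
$$1<s\leq\sigma_3<\sigma_2\leq\rho_2\leq s'\leq m$$
we get $1-\sigma_3/\sigma_2\leq ur\leq1-1/m$. Thus $r$ stays in a compact
subinterval of $(0,u)$ that does not depend on $\ell$, and there is an
$\varepsilon>0$, also independent of $\ell$, such that
$r(u-r)\geq\varepsilon$.

We first show that for large $\ell$, no point of the form \eqref{eq:Param} is a
real weight of $(Q,W)$. Normalize $\theta_1=1$. The vector $\beta$ attached in
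Lemma~\ref{le:Real} to $\theta$ and $\Delta(u,v,w)$ is
$$(\beta_1,\beta_2,\beta_3)=(1,\ w-s+v(u-r),\ u-r).$$
Its entries are positive, because $s<w$ and $r<u$. Moreover
$$\sum_{j=1}^3\theta_j\beta_j=1-s(w-s)-sv(u-r)-r(u-r)
\leq s^2-ws+1-\varepsilon.$$
As $\ell\to\infty$, the interval $[\sigma_{\ell-1},\sigma_{\ell-2}]$ shrinks to
the root $\lambda(w)$ of $x^2-wx+1$. We fix $\ell$ so large that the right-hand
side is negative on this interval. By Lemma~\ref{le:Real}, every real weight in
$\overline R$ then vanishes at $1$, $2$ and~$3$. In particular, it does not lie
in $R$.

Let $\psi$ and $\chi$ be the maps attached, starting from $Q$, to the sequence
$(3,1,2,1)$ and to the alternating sequence of length $\ell$. The first four
mutations of $\bk$ lead from $Q'$ back to $Q$, so
$\phi_\bk=\chi\circ\psi^{-1}$. Let $\theta$ lie in the relative interior of a
facet of $R$. Then exactly one of $s$ and $s'$ is an endpoint of its interval.

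The first step in the computation of $\psi(\theta)$ is not singular, since
$\theta_3<0$. It produces a quiver with $m$ arrows $1\to2$, and a vector whose
coordinates at $1$ and $2$ are $\theta_1+u\theta_3>0$ and $\theta_2$. Their ratio
$-\theta_2/(\theta_1+u\theta_3)$ is $s'$. Lemma~\ref{le:Kronecker} applies to the
three remaining steps of $\psi$, with parameters $m$ and $s'$. It also applies
to the $\ell$ steps of $\chi$, with parameters $w$ and $s$. Altogether, the
computation of $\phi_\bk$ at the point $\psi(\theta)$ has exactly one singular
step. This step is at the vertex $1$ or $2$, which is not isolated. Therefore
$\phi_\bk$ is not linear on any neighbourhood of $\psi(\theta)$.

The set $\psi(R)$ is open and nonempty, so it meets the interior $C^\circ$ of
the normal cone $C$ of some vertex of $N(M_\bk)$. The set
$U=\psi^{-1}(C^\circ)$ is open and connected, and it meets $R$. By
Lemma~\ref{le:Linear} and the previous paragraph, $U$ avoids the relative
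interiors of the facets of $R$. These are dense in the boundary of $R$, so $U$
avoids the whole boundary. It follows that $U\subseteq R$, and hence that
$\psi^{-1}(C)\subseteq\overline R$.

Finally, let $\delta\in C$ be a real weight of $(Q',W')$. By (d),
$\psi^{-1}(\delta)$ is a real weight of $(Q,W)$ lying in $\overline R$. So it
vanishes at $1$, $2$ and $3$. It is then fixed by $\psi$, and thus equal to
$\delta$. It does not lie in $R$, so $\delta\notin C^\circ$.
\end{proof}

To deduce Theorem~\ref{th:Main}, it suffices to find a full subquiver
$\Delta(u,v,w)$ with $u\geq1$ and $w\geq2$ in some quiver of the mutation class
of $Q$. Indeed, a cluster is a basis, so its elements cannot all vanish at the
vertex~$1$.

The mutation class is infinite, so one of its members has at least three
parallel arrows. This member is connected and has at least three vertices.
Hence these arrows lie in a connected full subquiver $\Gamma$ with three
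vertices. The existence of a reddening sequence is invariant under mutation and
passes to full subquivers (\cite{Mu}, \S3), so $\Gamma$ has one. The associated
map $\phi_\bk$ sends the open negative orthant into the positive one. This
follows from the formula in the proof of Lemma~\ref{le:Linear}, with all the
$\gamma_i$ equal to $0$.

Suppose that every quiver mutation-equivalent to $\Gamma$ is an oriented
triangle. On each of them, consider the linear form $\sum_in_i\theta_i$, where
$n_i>0$ is the number of arrows on the side opposite to $i$. Mutation at $k$
replaces $n_k$ by $n_in_j-n_k$, where $i$ and $j$ are the other two vertices.
By \eqref{eq:Trop}, the value of the form is then unchanged by $\phi_k$. This
contradicts the existence of a reddening sequence.

So $\Gamma$ is mutation-equivalent to a connected acyclic quiver. This quiver
has a multiple arrow: otherwise it would be of type $A_3$ or $\widetilde A_2$,
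and no triple arrow occurs in these mutation classes. Mutation at a source
rotates an acyclic ordering of the three vertices and preserves the
multiplicities. We can therefore arrange that the multiple arrow joins the first
vertex to the last one. This gives $\Delta(u,v,w)$ with $w\geq2$ and
$u+v\geq1$. If $u=0$, we mutate at the sink $2$ and exchange the labels $1$ and
$2$, which gives $\Delta(v,0,w)$. Performing all these mutations in the ambient
quiver completes the proof of Theorem~\ref{th:Main}.

\medskip
We turn to Corollary~\ref{co:Acyclic}. An acyclic quiver has a reddening
sequence. If (ii) fails, its mutation class is infinite \cite{BR}, so (i) fails
by Theorem~\ref{th:Main}. If $Q$ has two vertices, all the algebras in (i) are
path algebras, and (i) is Fei's theorem. If $Q$ is Dynkin or Euclidean, the rays
through the real weights of $\mathbb CQ$ are dense \cite{PY}. By (d), the same
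holds for all the algebras in (i). The interior of each normal cone then meets
the cone spanned by some cluster. It follows that the normal cone contains this
cluster, because the support function of $N(M)$ is linear on the cone spanned by
a cluster \cite{Fei1}.

\medskip
Let us now check the example \eqref{eq:Example}, with the potential obtained by
mutation from the zero potential on the acyclic quiver. The polynomials $F$ and
$G$ result from the usual recursion, in which the first four mutations give
$a$, $b$, $1+y_1ab^2$ and $ab+y_2y_3y_4$.

For $\theta=(2,-5,-1,1)$, the unique leading monomials of $F$ and $G$ are $y_4$
and $y_1^2y_2y_3y_4^3$. So $(2,1,1,4)$ is a vertex of the Newton polytope of
$FG$. Compare the first of these monomials with $1$ and $y_1y_2y_4^3$, and the
second with $1$ and $y_1^2y_2y_3^2y_4^3$. This shows that the normal cone lies in
the simplicial cone
$$\theta_4\geq0,\quad\theta_1+\theta_2+2\theta_4\leq0,\quad
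2\theta_1+\theta_2+\theta_3+3\theta_4\geq0,\quad\theta_3\leq0.$$
On this cone, $\phi_{(3,4)}$ is the linear map
$\theta\mapsto(\theta_1+2\theta_4,\theta_2+\theta_3,-\theta_3,-\theta_4)$. The
mutated quiver is acyclic, with $q_{13}=q_{32}=q_{42}=1$ and $q_{14}=2$. The
table below lists the generators $\theta^i$ of the image cone, the corresponding
vectors $\beta^i$ of Lemma~\ref{le:Real}, and their products.
$$\begin{array}{c|c|c|rrrr}
i&\theta^i&\beta^i&\theta^i\cdot\beta^1&\theta^i\cdot\beta^2
&\theta^i\cdot\beta^3&\theta^i\cdot\beta^4\\\hline
1&(1,-2,0,0)&(1,1,1,2)&-1&-3&-3&-1\\
2&(1,-1,0,0)&(1,2,1,2)&0&-1&-1&0\\
3&(1,-2,1,0)&(1,2,2,2)&0&-2&-1&0\\
4&(1,-1,0,-1)&(1,1,1,1)&-2&-3&-3&-1
\end{array}$$
At every nonzero point of the image cone, $\beta$ is thus positive and
$\theta\cdot\beta<0$. By Lemma~\ref{le:Real} and (d), the normal cone contains
no nonzero real weight.

\medskip
It remains to produce a counterexample attached to a cluster variable. Apply
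Theorem~\ref{th:Explicit} to $Q=\Delta(u,v,w)$, and let $(Q'',W'')$ be the
quiver with potential reached at the end of $\bk$. Adjoin to $Q''$ a vertex $0$,
with one arrow $0\to i$ for each $i\in\{1,2,3\}$. No cycle passes through $0$.
So the potential remains rigid in the sense of \cite{DWZ1}, hence nondegenerate,
and the Jacobian algebra remains finite-dimensional. Undo the mutations of
$\bk$. Theorem~\ref{th:Explicit} applies to the resulting quiver with potential,
which has four vertices, and provides a vertex $\gamma$ of $N(M_\bk)$ whose
normal cone contains no cluster.

Starting from this quiver, mutate along $\bk$ and then at $0$. The last cluster
variable has $F$-polynomial $1+y^cF_1F_2F_3$, where $c$ is the $c$-vector at the
vertex $0$ before the last mutation. (The entry of $c$ at $0$ is $1$, so $c$ is
nonnegative by sign-coherence \cite{DWZ2}.) The Newton polytope of this
polynomial is a pyramid with base $c+N(M_\bk)$. Its normal cone at the vertex
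$c+\gamma$ lies in $C_\gamma(M_\bk)$, and therefore contains no cluster.

\end{document}
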